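\documentclass[cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb,booktabs}
\hideLIPIcs
\nolinenumbers
\newtheorem*{hypothesis}{Hypothesis}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{\operatorname{FD}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator*{\argmin}{argmin}

\title{\texorpdfstring{Sharper Fréchet Bounds in $\eps$ for $\lambda$-low-density curves}{Sharper Fréchet bounds in epsilon for low-density curves}}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Sharper Fréchet bounds for low-density curves}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
We study how the cost of a $(1+\eps)$-approximation of the Fréchet distance depends on $\eps$, for two $\lambda$-low-density curves with $n$ vertices in $\bR^d$. Write $L=\lambda^{1/d}n^{1-1/d}$. Under the Euclidean norm, the best known running time is $\Ot(L^2/\eps^{3/2-1/d})$, and the known lower bound does not depend on $\eps$.

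We improve the running time to $\Ot(L^2/\eps)$ for all parameters, and to expected $\Ot(L^2/\sqrt\eps)$ if $d=2$ or $\eps\ge(\lambda/n)^{1/d}$. Under the Orthogonal Vectors Hypothesis, we rule out polynomial improvements over $L^2/\eps^{1/2-1/d}$. So $1/2$ is the smallest exponent that works in all dimensions, although a gap of $\eps^{-1/d}$ remains for fixed $d$. For polyhedral norms no gap remains: the complexity is $\min\{n^2,L^2/\eps^{2-4/d}\}$ for every such norm and every $d\ge2$. This bound was proved before for $\ell_1$ and $d\ge4$. In the plane, it gives time $\Ot(\lambda n)$ with only a polylogarithmic dependence on $1/\eps$.
\end{abstract}

\section{Introduction}

The Fréchet distance compares two curves while respecting the order of their points. Two walkers traverse one curve each, never moving backwards, and try to keep their largest separation small.

\subparagraph{Computing the Fréchet distance.}
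Alt and Godau~\cite{AG} compute the distance between curves with $n$ vertices in near-quadratic time. Under the Orthogonal Vectors Hypothesis (OVH), no strongly subquadratic algorithm approximates it within a factor below $3$~\cite{Bri,BOS}. Recent algorithms reach the factor $3+\eps$ in strongly subquadratic time~\cite{HO}, and a constant factor in near-linear time~\cite{HWZ}. For a fast $(1+\eps)$-approximation, one has to restrict the curves.

\subparagraph{Realistic curve classes.}
Driemel, Har-Peled and Wenk~\cite{DHW} gave such algorithms for $c$-packed curves and for the more general low-density curves. For $c$-packed curves, the Euclidean running time is now $\Ot(cn/\sqrt\eps)$~\cite{BK,BDHR}, which is conditionally tight for $d\ge5$~\cite{Bri}.

The closest work to ours is by Conradi, van der Hoog, Uldahl and Rotenberg~\cite{CHUR}. Throughout, we write
\[
 L:=\lambda^{1/d}n^{1-1/d}.
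\]
They show that $L^2$ is the right dependence on $n$ and $\lambda$. Under the $\ell_1$ norm, they prove an upper bound of $\Ot(L^2/\eps^{2-4/d})$ for $d\ge4$, and a matching lower bound for $d\ge3$. They announce the same bounds for $\ell_\infty$. Under the $\ell_2$ norm, their upper bound is $\Ot(L^2/\eps^{3/2-1/d})$ and their lower bound is $L^2$. They leave the dependence on $\eps$ open.

\subparagraph{Problem statement.}
We consider three questions.

(1) Lower bounds. \emph{Is a polynomial dependence on $1/\eps$ necessary under the $\ell_2$ norm?}

(2) The Euclidean norm. \emph{Do low-density curves admit the factor $1/\sqrt\eps$ that is known for $c$-packed curves?}

(3) Polyhedral norms. \emph{Is $2-4/d$ the right exponent also in the plane and in three dimensions, and for norms other than $\ell_1$?}

\subparagraph{Contribution.}
Table~\ref{tab:results} lists our results. Our algorithms are for the continuous Fréchet distance. Our lower bounds also hold for the discrete one.

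(1) Lower bounds. For $d\ge3$, a factor $\eps^{-(1/2-1/d)}$ is necessary. We place one curve in a ball of radius about $\sqrt\eps$, and the other along an equator of the surrounding unit sphere. Only the turning points of the curves need exact positions. Many strands of a low-density curve can approach one such point at a logarithmic cost in complexity.

(2) The Euclidean norm. We obtain the factor $1/\sqrt\eps$ if $d=2$ or $\eps\ge(\lambda/n)^{1/d}$, and the factor $1/\eps$ for all parameters. We keep the recursive subdivision of the free-space diagram from~\cite{CHUR}, and the projection onto a line from~\cite{BK}. We add two ingredients. First, we use the curvature of the sphere, through an inequality for spherical averages, to bound the number of rectangles. Second, we process a projected rectangle in time proportional to the number of times that its boundary enters or leaves the free space. Earlier algorithms pay for every vertex of the two subcurves. If the subdivision is shifted at random, there are few such crossings.

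(3) Polyhedral norms. The same algorithm attains the exponent $2-4/d$ for all polyhedral norms and all $d\ge2$, and our lower bound adapts to match it.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Norm}&\textbf{Range}&\textbf{Running time}&\textbf{Ref.}\\
\midrule
$\ell_2$&$d\ge2$&$\Ot(L^2/\eps^{3/2-1/d})$&\cite{CHUR}\\
$\ell_2$&$d\ge3$&$\nexists\,O((L^2)^{1-\delta})$&\cite{CHUR}\\
$\ell_2$&$d\ge2$&$\Ot(L^2/\eps)$&Thm.~\ref{thm:ub2}\\
$\ell_2$&$d=2$ or $\eps\ge(\lambda/n)^{1/d}$&$\Ot(L^2/\sqrt\eps)$ expected&Thm.~\ref{thm:ub2}\\
$\ell_2$&$\eps^{(d-2)/2}\ge\lambda/n$&$\nexists\,O((L^2/\eps^{1/2-1/d})^{1-\delta})$&Thm.~\ref{thm:lb2}\\
\midrule
$\ell_1$&$d\ge4$&$\Ot(L^2/\eps^{2-4/d})$&\cite{CHUR}\\
$\ell_1$&$d\ge3$, $\eps^{d-2}\ge\lambda/n$&$\nexists\,O((L^2/\eps^{2-4/d})^{1-\delta})$&\cite{CHUR}\\
polyhedral&$d\ge2$&$\Ot(L^2/\eps^{2-4/d})$ expected&Thm.~\ref{thm:ubpoly}\\
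polyhedral&$\eps^{d-2}\ge\lambda/n$&$\nexists\,O((L^2/\eps^{2-4/d})^{1-\delta})$&Thm.~\ref{thm:lbpoly}\\
\bottomrule
\end{tabular}
\caption{Bounds for a $(1+\eps)$-approximation, where $L^2=\lambda^{2/d}n^{2-2/d}$. The lower bounds assume OVH.}
\label{tab:results}
\end{table}

\section{Preliminaries}

We fix the dimension $d\ge2$ and a norm, and constants may depend on both. The notation $\Ot$ hides factors polylogarithmic in $n$ and $1/\eps$. We use a real RAM with the floor function. A norm is \emph{polyhedral} if $\|x\|=\max_u u(x)$, where $u$ ranges over finitely many linear \emph{facet forms}, one per facet of the unit ball.

A polygonal curve is \emph{$\lambda$-low-density} if no ball of any radius $h$ meets more than $\lambda$ of its edges of length at least $h$. Edges are counted with multiplicity. It follows that a cube of side $O(h)$ meets $O(\lambda)$ such edges, and that changing the norm changes $\lambda$ by a constant factor. The curves $P$ and $Q$ have at most $n$ vertices each, and $1\le\lambda\le n$. Note that $\lambda n\le L^2$.

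A \emph{traversal} is a pair of continuous, non-decreasing, surjective reparametrisations of $P$ and $Q$. Its \emph{width} is the largest distance between simultaneous points, and $\fd(P,Q)$ is the smallest width. For the discrete distance, the walkers jump from vertex to vertex, so the discrete distance is at least $\fd(P,Q)$.

\subparagraph{Approximating $\fd(P,Q)$.}
An \emph{approximate decider} for a threshold $\Delta$ accepts if $\fd(P,Q)\le\Delta$ and rejects if $\fd(P,Q)>(1+\eps)\Delta$. By~\cite{CHUR,DHW}, a constant-factor approximation can be computed deterministically in $\Ot(L^2)$ time under $\ell_2$, and hence under any fixed norm. Binary search then gives a $(1+\eps)$-approximation with $O(\log(2/\eps))$ calls to a decider of accuracy $\Theta(\eps)$. So it suffices to construct a decider.

\subparagraph{Separated one-dimensional curves.}
A \emph{staircase} is a path in $\bZ^2$ in which each step increases one coordinate by one. The following result is due to van der Horst, van Kreveld, Ophelders and Speckmann, who generalise~\cite{BK}.

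\begin{theorem}[{\cite[Theorem~33]{HKOS}}, as used in~\cite{CHUR}]\label{thm:sep}
Let $a_0,\dots,a_k$, $b_0,\dots,b_\ell$ and $\theta$ be real numbers, and call $(i,j)$ \emph{open} if $a_i+b_j\le\theta$. Suppose we are given entrances on the left and bottom sides of this grid, and candidates on its top and right sides. In $O((k+\ell)\log(k+\ell))$ time, we can report all candidates that an open staircase connects to an entrance.
\end{theorem}

The original statement concerns monotone paths in the continuous free space of the curves $a$ and $-b$, translated so that they are separated. The two versions are equivalent. Indeed, round each non-integer coordinate of such a path to the adjacent integer with the smaller value of $a$ or $b$. This gives an open path that may have diagonal steps. The two diagonals of a unit square have the same total value, so each diagonal step can be replaced by two open steps.

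\subparagraph{Spherical averages.}
Let $\sigma$ be the uniform probability measure on the Euclidean unit sphere.

\begin{theorem}[Littman~\cite{Lit}, Strichartz~\cite{Str}]\label{thm:littman}
For all $F\in L^{(d+1)/d}(\bR^d)$, we have $\|F*\sigma\|_{d+1}=O(\|F\|_{(d+1)/d})$.
\end{theorem}

Since $\|F*\sigma\|_2\le\|F\|_2$ and $\frac12\le\frac{d-1}d\le\frac d{d+1}$, Riesz--Thorin interpolation gives
\begin{equation}\label{eq:improving}
 \|F*\sigma\|_d=O(\|F\|_{d/(d-1)}).
\end{equation}
Counting near-unit distances through the decay of $\widehat\sigma$, which underlies this theorem, goes back to Falconer~\cite{Fal}.

\subparagraph{Lower bounds and OVH.}
The Orthogonal Vectors problem asks whether two sets $U,V\subseteq\{0,1\}^b$ contain $u\in U$ and $v\in V$ with $u\cdot v=0$.

\begin{hypothesis}[OVH~\cite{Wil}]
For every $\delta>0$ there is a constant $c$ such that instances with $|U|=|V|=K$ and $b=c\log K$ cannot be solved in $O(K^{2-\delta})$ time.
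\end{hypothesis}

If OVH is assumed for randomised algorithms, then our lower bounds cover them too.

\section{Lower bounds for low-density curves}\label{sec:lower}

We work in the Euclidean norm until Theorem~\ref{thm:lbpoly}. We first construct two \emph{ideal} curves, which encode $U$ and $V$ but have high density. We then modify them slightly. The start and end gadgets, and the use of displacements of order $\sqrt\eps$, follow Bringmann~\cite{Bri}. The placement of the gadgets and the control of the density are new.

\subsection{Constructing the ideal curves}

Let $e=e_1$ and $z=e_d$. Fix a small constant $\gamma\le1/100$ and a parameter $0<H\le\gamma$. Put $r=\gamma H/b$ and $\eta=r^2/10$.

Consider the grid of spacing $H$ in the cube $[0,\gamma/d]^{d-2}$, which we place in the span of $e_2,\dots,e_{d-1}$. Each grid point $y$ defines a \emph{site} $\omega=(e+y)/\|e+y\|$. There are $S=\Theta(H^{2-d})$ sites. They are orthogonal to $z$, lie within $\gamma$ of $e$, and have pairwise distances $\Omega(H)$. We order them along a snake-like path in the grid, so that the first site is $e$ and consecutive sites are within distance $H$.

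A \emph{$g$-grid} at a point $c$ in a hyperplane is a cubical grid of $g^{d-1}$ points in that hyperplane, with spacing $\gamma H/(dg)$ and a corner at $c$. It lies within $\gamma H$ of $c$. For integers $g_P,g_Q\ge1$, we use the following points.
\begin{itemize}
\item The curve $P$ has \emph{tips} $x_k=krz$ for $1\le k\le b$, and \emph{gates} $s=4He$ and $t=4He+rz$. Its \emph{hubs} form a $g_P$-grid at $He$, orthogonal to $e$.
\item At each site $\omega$, the curve $Q$ has \emph{tips} $y_k^\omega=\omega+krz$ for $1\le k\le b$, and a \emph{wall} $(1+2H)\omega$. Its \emph{hubs} form a $g_Q$-grid at $(1+H/2)\omega$, orthogonal to $\omega$. In addition, $Q$ uses the points $s'=s+e$ and $t'=t+e$.
\end{itemize}
A \emph{spoke} is a segment from a hub to a tip, gate or wall, which we call its \emph{apex}. An \emph{excursion} follows a spoke to its apex and back. We assign $\lambda_0$ vectors to each hub, so
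\begin{equation}\label{eq:sizes}
 |U|=\lambda_0g_P^{d-1}\qquad\text{and}\qquad|V|=\lambda_0Sg_Q^{d-1}.
\end{equation}

The curve $P$ visits its hubs along a snake-like path. At each hub, it handles the assigned vectors $u$ one by one. It makes an excursion to $s$, then to each $x_k$ with $u_k=1$ in increasing order of $k$, and then to $t$.

The curve $Q$ starts at the origin and goes to $s'$. It then visits the sites in order, and the hubs of each site along a snake-like path. For each vector $v$ assigned to a hub, it makes an excursion to the wall, then to each $y_k^\omega$ with $v_k=0$ in increasing order of $k$, and then to the wall again. Finally, it returns to the site $e$ through one hub of each site, goes to $t'$, and ends at the origin. The \emph{middle} of $Q$ is its subcurve from $s'$ to $t'$.

\begin{lemma}\label{lem:distances}
The following hold.
\begin{enumerate}
\item We have $\|x_k-y_k^\omega\|=\|s-s'\|=\|t-t'\|=1$. The hubs of $P$ are within distance $1$ of all hubs and tips of $Q$. The gates are within distance $1$ of all hubs, tips and walls of $Q$.
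\item Walls have distance more than $1+\eta$ from the convex hull of the hubs and tips of $P$.
\item The middle of $Q$ comes within $1+\eta$ of $x_k$ only during excursions to tips $y_k^\omega$.
\item The curve $P$ comes within $1+\eta$ of $s'$ only in the interior of excursions to $s$. The same holds for $t'$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be a tip, hub or gate of $P$, of \emph{depth} $0$, $H$ or $4H$, respectively. Let $q$ be a tip, hub or wall at $\omega$, of \emph{height} $0$, $H/2$ or $2H$, respectively. Then
\begin{equation}\label{eq:height}
 \bigl\|(q-p)-(1+\operatorname{height}(q)-\operatorname{depth}(p))\,\omega\bigr\|\le6\gamma H<H/10.
\end{equation}
This gives the inequalities in (1), and the equalities are immediate. For a wall $q$, it also gives $\langle q-p,\omega\rangle\ge1+0.9H$ at all hubs and tips $p$. This extends to their convex hull and proves (2).

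For (3), recall that $\langle x_k,\omega\rangle=0$. Consider an edge of the middle of $Q$ that is not a spoke to a tip. For a suitable site $\omega$, both endpoints $q$ satisfy $\langle q,\omega\rangle\ge1+H/4$. For an edge between consecutive sites, this follows from $(1+H/2)(1-H^2/2)-\gamma H\ge1+H/4$. So the whole edge has distance at least $1+H/4$ from $x_k$.

Next, let $q=y_l^\omega+\tau(h-y_l^\omega)$ lie on the spoke from a hub $h$, where $l\ne k$. Then
\[
 \langle q-x_k,\omega\rangle=1+\tau H/2\qquad\text{and}\qquad|\langle q-x_k,z\rangle|\ge r-2\gamma\tau H.
\]
If $\tau H\ge r$, the distance is at least $1+r/2$. Otherwise, it is at least $\sqrt{1+r^2/4}$. Both values exceed $1+\eta$.

For (4), the hubs and tips $p$ of $P$ satisfy $\langle s'-p,e\rangle\ge1+3H$. A point $p=t+\tau(h-t)$ on a spoke to $t$ satisfies $\langle s'-p,e\rangle=1+3\tau H$ and $|\langle s'-p,z\rangle|\ge r-2\gamma\tau H$. We conclude as in (3). The argument for $t'$ is the same.
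\end{proof}

\begin{lemma}\label{lem:reduction}
If there is an orthogonal pair, then the ideal curves have a traversal of width at most $1$, in which one curve always waits at a vertex. Otherwise, their Fréchet distance exceeds $1+\eta$.
\end{lemma}

\begin{proof}
Let $u\cdot v=0$. While $Q$ waits at the origin, $P$ advances to the gate $s$ in the part of $u$. Next, $Q$ advances to the end of the first wall excursion of $v$, and $P$ returns to its hub. For each $k$ with $u_k=1$ we have $v_k=0$. So, in increasing order of $k$, we can advance $Q$ to $y_k^\omega$ and then let $P$ make its excursion to $x_k$. Afterwards, $Q$ advances to the start of the second wall excursion of $v$, and $P$ advances to $t$. Finally $Q$ finishes, and then $P$ finishes. The origin is within distance $5H$ of all of $P$. By Lemma~\ref{lem:distances}(1) and the convexity of balls, the width is at most $1$.

Conversely, take a traversal of width at most $1+\eta$. By Lemma~\ref{lem:distances}(4), when $Q$ is at $s'$, the curve $P$ is inside the excursion to $s$ of some vector $u$. When $Q$ is at $t'$, it is inside the excursion to $t$ of $u$ or of a later vector. So the subcurve of $P$ formed by the tip excursions of $u$ is matched to a subcurve of the middle of $Q$. By (2), the latter contains no wall. It therefore meets the tip excursions of at most one vector $v$. By (3), $u_k=1$ implies $v_k=0$. (If $u=0$, any $v$ will do.)
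\end{proof}

\subsection{Achieving low density}

Consider a spoke from a hub $h$ of a $g$-grid to an apex $a$. We subdivide it at the points $a+\tau(h-a)$ with $\tau=(1+1/g)^{-j}$, for $j=1,2,\dots$. We stop at the first point within distance $\eta/8$ of $a$, and let the excursions turn around there. Each excursion now has $O(g\log(1/\eta))$ edges. From here on, $P$ and $Q$ denote the modified curves.

\begin{lemma}\label{lem:density}
The curves $P$ and $Q$ are $O(b\lambda_0)$-low-density. If there is an orthogonal pair, their discrete Fréchet distance is at most $1+\eta/4$. Otherwise, $\fd(P,Q)>1+3\eta/4$.
\end{lemma}

\begin{proof}
Each curve is within Fréchet distance $\eta/8$ of its ideal version. So Lemma~\ref{lem:reduction} gives the claims on distances; its traversal is also a discrete one, since one curve always waits at a vertex.

We show that the spokes to one apex $a$, taken once each, have constant density. The apex has distance $\Theta(H)$ from the hyperplane of the hubs, and an edge at parameter $\tau$ has length $O(\tau H/g)$. Fix a ball of radius $\varrho$, and consider its points on edges of length at least $\varrho$. Let $\tau_1$ be their smallest parameter. Then $\varrho=O(\tau_1H/g)$.

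The parameter of a point is proportional to its distance from the hyperplane through $a$ parallel to the hubs. So all these points have parameters in $[\tau_1,(1+O(1/g))\tau_1]$, which leaves $O(1)$ edges per spoke. If two of them are $a+\tau(h-a)$ and $a+\tau'(h'-a)$, then
\[
 \tau\|h-h'\|\le2\varrho+|\tau-\tau'|\,\|h'-a\|=O(\tau_1H/g).
\]
Hence $\|h-h'\|=O(H/g)$, which leaves $O(1)$ spokes.

Each spoke is used $O(\lambda_0)$ times, and there are $O(b)$ apices for $P$ and for each site of $Q$. The snake-like paths have constant density, and each site has $O(1)$ further edges. Except for the two edges at the origin, all edges of $Q$ have length $O(H)$ and lie within $O(H)$ of a site. A ball of radius $O(H)$ meets the edges of only $O(1)$ sites. The bound follows.
\end{proof}

\subsection{Lower bounds for $(1+\eps)$-approximation algorithms}

In both theorems, fix $0\le\alpha<1$ and $\beta\ge0$, with $\alpha>0$ if $d=2$. The theorems hold for the continuous and the discrete distance, and already for instances with $\lambda=n^{\alpha+o(1)}$ and $\eps=n^{-\beta+o(1)}$.

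\begin{theorem}\label{thm:lb2}
Assume OVH, and let $\beta(d-2)/2\le1-\alpha$. For no $\delta>0$ can the Euclidean Fréchet distance between $\lambda$-low-density curves in $\bR^d$ be $(1+\eps)$-approximated in time
\[
 O\Bigl(\bigl(\lambda^{2/d}n^{2-2/d}/\eps^{1/2-1/d}\bigr)^{1-\delta}\Bigr).
\]
\end{theorem}

\begin{proof}
Take two sets of $K$ vectors of dimension $c\log K$, and let $\nu=\sqrt K$. For large $K$, we can pad the vectors with zeros to dimension $b=\lceil\log^2\nu\rceil$. Set $\lambda_0=\lceil\nu^\alpha\rceil$ and $H=\gamma\nu^{-\beta/2}$. Then $S=\Theta(\nu^{\beta(d-2)/2})=O(\nu/\lambda_0)$, so we can choose
\[
 g_P=\Theta\bigl((\nu/\lambda_0)^{1/d}\bigr)\qquad\text{and}\qquad g_Q=\Theta\bigl((\nu/(\lambda_0S))^{1/d}\bigr).
\]
Split the two sets into groups of the sizes in~\eqref{eq:sizes}, repeating vectors if necessary.

For each pair of groups, we construct curves with at most $n=\nu^{1+o(1)}$ vertices and density $\lambda=\nu^{\alpha+o(1)}$. Put $\eps=\eta/4=\nu^{-\beta+o(1)}$. By Lemma~\ref{lem:density}, a $(1+\eps)$-approximation decides whether the groups contain an orthogonal pair. The number of vector pairs that it tests is
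\[
 T=|U|\,|V|=\Theta\bigl(\lambda_0^{2/d}\nu^{2-2/d}S^{1/d}\bigr)=\bigl(L^2/\eps^{1/2-1/d}\bigr)^{1+o(1)}.
\]
Since $d\ge3$ or $\alpha>0$, we have $T\ge\nu^{1+\Omega(1)}$. So the assumed algorithm would handle a pair of groups in time $T^{1-\Omega(1)}$, including the construction. There are $O(K^2/T)$ such pairs. The total time is $K^{2-\Omega(1)}$, with an exponent independent of $c$, which contradicts OVH.
\end{proof}

For a polyhedral norm we can spread out both curves, as is done for $\ell_1$ in~\cite{CHUR}.

\begin{theorem}\label{thm:lbpoly}
Assume OVH, fix a polyhedral norm on $\bR^d$, and let $\beta(d-2)\le1-\alpha$. For no $\delta>0$ can the Fréchet distance between $\lambda$-low-density curves be $(1+\eps)$-approximated in time $O((\lambda^{2/d}n^{2-2/d}/\eps^{2-4/d})^{1-\delta})$.
\end{theorem}

\begin{proof}
Take a point in the relative interior of a $(d-2)$-dimensional face of the unit ball. It lies on exactly two facets, with forms $u$ and $u'$. Choose linear coordinates in which this point is $e$, the first coordinate is $(u+u')/2$, and the last is $(u-u')/2$. Then $\|x\|=x^{(1)}+|x^{(d)}|$ near $e$, where superscripts denote coordinates.

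The sites are now the grid points $y$ themselves. At the site $y$, we place translates by $y$ of the tips, gates and hubs of $P$. We also place translates of the tips, wall and hubs that $Q$ had at the site $e$. The points $s'$ and $t'$ are unchanged, and both curves visit all sites in order. For $\gamma$ small enough, a point $p$ of $P$ and a point $q$ of the middle of $Q$ have distance $q^{(1)}-p^{(1)}+|q^{(d)}-p^{(d)}|$, whatever their sites.

Lemma~\ref{lem:distances} now holds with $\eta=r/2$, for all copies of the points. Indeed, the distances in (1) and (2) are within $2\gamma H$ of $1+\operatorname{height}-\operatorname{depth}$. On a spoke to a wrong tip or gate, the distance in (3) and (4) is at least $1+\tau H/2+r-2\gamma\tau H\ge1+r$. The other edges are excluded by their first coordinate. Lemmas~\ref{lem:reduction} and~\ref{lem:density} follow as before.

Take $H=\gamma\nu^{-\beta}$, so that $S=\Theta(\nu^{\beta(d-2)})=O(\nu/\lambda_0)$, and take $g_P=g_Q=\Theta((\nu/(\lambda_0S))^{1/d})$. Then $\eps=\eta/4=\nu^{-\beta+o(1)}$ and $T=\Theta(\lambda_0^{2/d}\nu^{2-2/d}S^{2/d})$. We finish as in Theorem~\ref{thm:lb2}.
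\end{proof}

At $\beta(d-2)=1-\alpha$ this bound is quadratic in $n$, and so the problem stays quadratic for all smaller $\eps$.

\section{An improved upper bound}\label{sec:upper}

We construct an approximate decider for the Euclidean norm and for polyhedral norms. Rescale so that $\Delta=1$. Let $\mu=\Theta(\eps)$ be a sufficiently small power of $1/4$, and put $\theta=1+2\mu$.

\subsection{Samples, links and bins}

Parametrise $P$ by arclength. Its \emph{samples} are the points $p_i=P(i\mu)$ for $0\le i\le N$, where the last sample is clamped to the endpoint of $P$. Define $q_0,\dots,q_{N'}$ likewise. We never list the samples explicitly. A \emph{$\tau$-staircase} is a staircase on which $\|p_i-q_j\|\le\tau$.

A partial traversal of width $\tau$ between two pairs of samples gives a $(\tau+2\mu)$-staircase, through the corners of the grid squares that it visits. Conversely, a $\tau$-staircase gives a traversal of width $\tau+\mu$. So we must accept if a $\theta$-staircase connects $(0,0)$ to $(N,N')$, and we may accept if a $(1+O(\mu))$-staircase does.

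A step $[i,i+1]$ is \emph{bent} if $[i\mu,(i+1)\mu]$ contains the parameter of a vertex. A \emph{link} is a bent step, or a maximal run of other steps; the latter is called \emph{straight}. The \emph{size} of a link is $\mu$ times its number of steps. Each curve has $O(n)$ links, and we compute them by a scan. Every linear form is monotone on the samples of a link. Distinct straight links lie on distinct edges.

The \emph{scales} are $\rho=1,1/2,\dots,\mu$. Choose $\xi\in\{0,\dots,1/\mu-1\}$ uniformly at random. An index $i$ is a \emph{$\rho$-cut} if $i\equiv\xi\pmod{\rho/\mu}$, which has probability $\mu/\rho$. The $\rho$-cuts split the index range of each curve into closed intervals, its \emph{$\rho$-bins}. A bin is \emph{bent} if it contains a bent step, and \emph{straight} otherwise. The first and last bins are bent, and all other bins have arclength $\rho$. The next lemma is essentially from~\cite{CHUR}.

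\begin{lemma}\label{lem:bins}
For each cell $R$ of a grid of side $\rho$ in $\bR^d$, let $w_R$ be the number of bent $\rho$-bins of $P$ that start in $R$. Then $\|w\|_{d/(d-1)}=O(L)$, for every $\xi$.
\end{lemma}

\begin{proof}
Let $n_R$ count the vertices within distance $2\rho$ of $R$. Then $\sum_Rn_R=O(n)$, so it suffices to show $w_R=O(\lambda^{1/d}n_R^{1-1/d})$. Since $w_R\le2n_R$, we may assume $n_R>\lambda$.

The bins counted by $w_R$ stay within distance $\rho$ of $R$. In this region, edges of length at least $\rho$ contribute length $O(\lambda\rho)$. For $k\ge0$, it meets $O(\min\{n_R,\lambda2^{kd}\})$ edges with length in $[\rho2^{-k-1},\rho2^{-k})$. Hence
\[
 (w_R-2)\rho=O\Bigl(\lambda\rho+\sum_{k\ge0}\rho2^{-k}\min\{n_R,\lambda2^{kd}\}\Bigr)=O\bigl(\rho\lambda^{1/d}n_R^{1-1/d}\bigr).\qedhere
\]
\end{proof}

The \emph{offset} of a pair of bins is the vector $p_i-q_j$, where $i$ and $j$ are their first indices. Part (1) below is the count used in~\cite{CHUR}. For the sphere, it gives $L^2/\rho^{2-2/d}$, which part (2) improves.

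\begin{lemma}\label{lem:pairs}
Consider the pairs of a bent $\rho$-bin of $P$ and a bent $\rho$-bin of $Q$.
\begin{enumerate}
\item If $X\subset\bR^d$ is covered by $M$ cubes of side $\rho$, then $O(L^2M^{2/d})$ pairs have their offset in $X$.
\item Under the Euclidean norm, $O(L^2/\rho)$ pairs have an offset of length $1\pm O(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ and $w'$ be the counts of Lemma~\ref{lem:bins} for $P$ and $Q$, and put $p=d/(d-1)$. The number in (1) is at most $\sum_{R,R'}w_Rw'_{R'}\chi(R-R')$, where $\chi$ is the indicator of $O(M)$ elements of $\bZ^d$. Young's inequality bounds this by $\|w\|_p\|w'\|_p\|\chi\|_{d/2}=O(L^2M^{2/d})$.

For (2), define $F=\rho^{-d}\sum_Rw_R\mathbf 1_R$, and define $G$ likewise from $w'$. Then $\|F\|_p=\|w\|_p/\rho=O(L/\rho)$, and the same holds for $G$. For a constant $C$, the number of pairs is at most
\[
 \iint F(x)G(y)\,\mathbf 1\bigl[\,|\|x-y\|-1|\le C\rho\,\bigr]\,dx\,dy.
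\]
If $C\rho>1/2$, we apply (1) with $M=O(1)$ instead. Otherwise, write $x-y$ in polar coordinates. The radii range over an interval of length $2C\rho$ in $[1/2,3/2]$. By Hölder's inequality and the rescaled form of~\eqref{eq:improving}, each radius contributes $O(\|F\|_p\|G\|_p)$. The total is $O(\rho\cdot L^2/\rho^2)$.
\end{proof}

\subsection{Reachability in separable rectangles}

Consider an integer rectangle $B=[s_0,s_1]\times[t_0,t_1]$ with sides of at most $1/\mu$ steps, in which $(i,j)$ is open if $a_i+b_j\le\theta$, and \emph{closed} otherwise. A \emph{crossing} is a step on the boundary of $B$ with exactly one open endpoint. We assume that we can find the minimum and the maximum of $a$ or $b$ over any index interval in $\Ot(1)$ time. Ties for the minimum are broken by index, so that $\argmin$ refers to a fixed total order.

\begin{lemma}\label{lem:crossings}
Suppose that $B$ has $c$ crossings, and that we are given $k$ intervals of entrances on its left and bottom sides. The points on its top and right sides that an open staircase connects to an entrance form $O(c+1)$ intervals. We can compute them in $\Ot(c+k+1)$ time.
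\end{lemma}

\begin{proof}
By binary search, we split each side into maximal open or closed \emph{runs}. There are $O(c+1)$ runs. In an open run on the left or bottom side, only the first entrance matters. In an open run on the top or right side, the reachable points form a suffix. We find all these suffixes by a simultaneous binary search with $O(\log(1/\mu))$ rounds. In each round, we must decide which of $O(c+1)$ candidates are reachable from $O(c+1)$ entrances. We do this on a subgrid with $O(c+1)$ rows and columns.

\emph{Choosing the subgrid.}
Partition the columns into $O(c+1)$ intervals, called \emph{parts}, as follows. Each part lies within one run of the bottom side and within one run of the top side. The columns $s_0$ and $s_1$, and those of all entrances and candidates, are parts on their own. A column is \emph{primary} if it is the $\argmin$ of $a$ over a part. Define parts and primary rows in the same way, using the left and right sides.

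For each primary row, take its maximal open prefix and its maximal open suffix. The $\argmin$ of $a$ over either of them, if it is non-empty, is a \emph{secondary} column. Define secondary rows symmetrically.

\emph{Claim. If an open staircase leads from an entrance $(s,t)$ to a candidate $(s',t')$, then there is one that runs only along primary and secondary rows and columns.}

Let $i^*=\argmin a[s,s']$ and $j^*=\argmin b[t,t']$. Both are primary, since $[s,s']$ and $[t,t']$ are unions of parts. We construct a suitable staircase from $(s,t)$ to $(i^*,j^*)$. Reversing both axes gives one from $(i^*,j^*)$ to $(s',t')$. By symmetry, assume $s=s_0$.

We use greedy steps to prefix minima, as in~\cite{BK,HKOS}. Put $j_0=t$. For $m=0,1,\dots$, define:
\begin{itemize}
\item $I_m$ as the maximal prefix of $[s,s']$ on which row $j_m$ is open, and $i_m=\argmin a[I_m]$;
\item $J_m$ as the maximal prefix of $[t,t']$ on which column $i_m$ is open, and $j_{m+1}=\argmin b[J_m]$.
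\end{itemize}
These prefixes are non-empty, since $a_{i_m}\le a_s$ and $b_{j_m}\le b_t$. By induction, the values $a_{i_m}$ and $b_{j_m}$ do not increase, and the prefixes do not shrink. Hence the indices $i_m$ and $j_m$ do not decrease, and $(s,t),(i_0,j_0),(i_0,j_1),(i_1,j_1),\dots$ are the corners of an open staircase.

The process stabilises at some prefixes $I$ and $J$, with minima at $i$ and $j$. If $I\ne[s,s']$, then the column after $I$ is closed in row $j$, and hence on all of $J$. Likewise, if $J\ne[t,t']$, then the row after $J$ is closed on all of $I$. So an open staircase from $(s,t)$ to $(s',t')$ cannot leave $I\times J$. As one exists, we have $I=[s,s']$ and $J=[t,t']$, and so $(i,j)=(i^*,j^*)$.

Every row $j_m$ is primary. This is clear for $j_0$, and for $j_{m+1}$ when $J_m=[t,t']$. Otherwise, the row after $J_m$ is closed in column $i_m$, and hence in column $s_0$. Row $j_{m+1}$, in contrast, is open in column $s_0$. So the part of $j_{m+1}$ does not contain the row after $J_m$. It lies within $J_m$, and $j_{m+1}$ is its $\argmin$.

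Finally, $i_m=i^*$ if $I_m=[s,s']$. Otherwise, $I_m$ is the maximal open prefix of the primary row $j_m$, and $i_m$ is secondary. This proves the claim.

\emph{Solving the subgrid.}
Keep the primary and secondary columns. In each non-empty gap between them, also keep one column that maximises $a$. Treat the rows likewise. By the claim, every reachable candidate remains reachable in this subgrid. Conversely, any step of the subgrid that skips columns has an endpoint whose value of $a$ is at least that of the skipped columns, and similarly for rows. So open staircases of the subgrid expand to open staircases of $B$. We apply Theorem~\ref{thm:sep} to the subgrid.
\end{proof}

\subsection{Algorithm}

The \emph{local problem} for a rectangle takes a set of entrances on its left and bottom sides. It returns a set of exits on its top and right sides, subject to two conditions. Every point of these sides that a $\theta$-staircase connects to an entrance must be returned. Every returned point must be connected to an entrance by a $(1+O(\mu))$-staircase.

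Suppose a rectangle is cut into a grid of subrectangles that share their sides. We can solve its local problem by processing them from the bottom left to the top right, and passing exits on as entrances. Both conditions are preserved, and errors do not accumulate. We store the intervals of each side in a balanced search tree that supports splitting and concatenation. Each interval is consumed once, and each rectangle splits $O(1)$ intervals. So reading the entrances can be charged to producing the exits.

We reject if $\|p_0-q_0\|>\theta$. Otherwise, we merge each maximal run of straight $1$-bins into one straight \emph{piece}, and take each bent $1$-bin as a piece of its own. Starting from the entrance $(0,0)$, we process, in lexicographic order, the products of two pieces that receive an entrance. We accept if $(N,N')$ is returned as an exit.

We solve a rectangle $I\times J$ at scale $\rho$, initially $\rho=1$, by the first applicable case below. In Cases~2--4, $I$ and $J$ are bent $\rho$-bins. We denote their offset by $x$, so that all vectors $p_i-q_j$ of the rectangle are within $2\rho$ of $x$.
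\begin{enumerate}
\item \emph{$I$ or $J$ is straight.} Join consecutive samples by segments, so that each link becomes one segment. The free-space diagram at threshold $\theta$ is a single row or column of convex cells. We propagate reachability as in~\cite{AG}, and return the reachable integer points. The time and the output size are linear in the number of links that meet $I$ and $J$.
\item \emph{$|\|x\|-\theta|>2\rho$, or $\rho=\mu$.} The rectangle is entirely free, entirely blocked, or a single square. We solve it directly.
\item \emph{The rectangle is separable}, as defined next. We apply Lemma~\ref{lem:crossings} with $a_i=u(p_i)$ and $b_j=-u(q_j)$.
\item Otherwise, we split $I$ and $J$ into $\rho/2$-bins and recurse on at most four rectangles.
\end{enumerate}

For a polyhedral norm, let $u$ be a facet form with $u(x)=\|x\|$. The rectangle is \emph{separable} if $u(x)-u'(x)\ge4\rho$ for all other facet forms $u'$. Then $u(p_i-q_j)=\|p_i-q_j\|$ throughout the rectangle.

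For the Euclidean norm, the rectangle is \emph{separable} if $\rho=\sqrt\mu$. We round $x/\|x\|$ to a fixed $\sqrt\mu$-net of $O(\mu^{(1-d)/2})$ unit vectors, and let $u$ be the inner product with the result. Since Case~2 fails, $\|x\|=1\pm O(\sqrt\mu)$. So each vector $p_i-q_j$ makes an angle $O(\sqrt\mu)$ with the chosen direction.

For both kinds of norm, we therefore have
\begin{equation}\label{eq:project}
 a_i+b_j\le\|p_i-q_j\|\le a_i+b_j+O(\mu)
\end{equation}
on a separable rectangle, and Lemma~\ref{lem:crossings} solves the local problem. The decider is thus correct for every $\xi$.

It remains to support the range queries. Over an index interval, a linear form attains its extremes at the ends of the interval or at ends of links. So it suffices to build a range tree on the $O(n)$ link ends for each possible $u$. This takes $\Ot(n)$ time for a polyhedral norm, and $\Ot(n\mu^{(1-d)/2})$ time for the Euclidean norm.

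\subsection{Analysis of the algorithm}

For the Euclidean norm, let $Z$ be the unit sphere. For a polyhedral norm, let $Z$ be the union of the $(d-2)$-flats $\{u=u'=1\}$, over all pairs of linearly independent facet forms. For scales $h\le\rho$, call a vector \emph{$(\rho,h)$-critical} if its norm is $1\pm O(h)$ and its distance to $Z$ is $O(\rho)$. We will enlarge the constants in this definition a bounded number of times.

\begin{observation}\label{obs:cover}
The $(\rho,h)$-critical vectors are covered by $O(M_{\rho,h})$ cubes of side $h$. Here $M_{\rho,h}=h^{1-d}$ for the Euclidean norm, and $M_{\rho,h}=\rho h^{1-d}$ for a polyhedral norm.
\end{observation}

Indeed, in the polyhedral case such a vector has bounded norm and lies within $O(h)$ of a facet hyperplane. Its projection to that hyperplane lies within $O(\rho)$ of the projection of one of $O(1)$ flats of dimension $d-2$.

\begin{lemma}\label{lem:rectangles}
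The rectangles with a straight piece take $\Ot(\lambda n)$ time in total. In every other rectangle processed at scale $\rho$, all vectors $p_i-q_j$ are $(\rho,\rho)$-critical. The number $A_\rho$ of these rectangles is $O(L^2/\rho)$ for the Euclidean norm, and $O(L^2/\rho^{2-4/d})$ for a polyhedral norm.
\end{lemma}

\begin{proof}
A product of two pieces is processed only if the pieces are within distance $O(1)$. Straight pieces have length at least $1$ and lie on distinct edges. So a bent piece is paired with $O(\lambda)$ straight pieces, and a straight piece is paired with $O(\lambda)$ straight pieces that are at least as long. Summing the numbers of links gives the first claim. For two bent pieces, all vectors have norm $O(1)$, so they are $(1,1)$-critical. Lemma~\ref{lem:pairs}(1) gives $A_1=O(L^2)$.

Now suppose that we split a rectangle at scale $\rho$. Its bins are bent, and $\|x\|=1\pm O(\rho)$. For a polyhedral norm, there are moreover two facet forms with $u(x),u'(x)=1\pm O(\rho)$. If they are independent, then $x$ is within $O(\rho)$ of $Z$. If not, then $u'=-u$ and $\rho=\Omega(1)$, and the same conclusion holds. So all vectors of this rectangle are $(\rho,\rho)$-critical. Lemma~\ref{lem:pairs} and Observation~\ref{obs:cover} bound the number of split rectangles, and each has at most four children.
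\end{proof}

\begin{lemma}\label{lem:straight}
For $\rho<1$, the rectangles at scale $\rho$ in Case~1 take $\Ot(A_\rho+\lambda nM_{\rho,\rho})$ time.
\end{lemma}

\begin{proof}
At most two links meet a bin in a step without being contained in it. These cost $O(A_\rho)$ in total. Now fix a link that is contained in a $\rho$-bin. The straight bins paired with this bin start in one of $O(M_{\rho,\rho})$ cubes of side $\rho$. Each cube meets $O(\lambda)$ edges of length at least $\rho$, and each such edge has $O(1)$ straight bins that start in the cube. We sum over the $O(n)$ links.
\end{proof}

The next lemma is the only place where we use the random shift.

\begin{lemma}\label{lem:expected}
Let $T_\rho$ be the number of pairs of bent steps with a $(\rho,\mu)$-critical offset. The expected total number of crossings of the rectangles at scale $\rho$ in Case~3 is
\[
 O\Bigl(\mathbb E[A_\rho]+n+\frac\mu\rho\,T_\rho+\lambda n\sum_{\mu\le h\le\rho}\frac h\rho\,M_{\rho,h}\Bigr),
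\]
where $h$ ranges over the scales.
\end{lemma}

\begin{proof}
By symmetry, we consider only the top and bottom sides. By monotonicity, a link contains at most one crossing of a given side. So links that are not contained in the side contribute $O(A_\rho)$. The remaining crossings in the rows $0$ and $N'$ contribute $O(n)$.

Call a pair $(e,j)$ \emph{bad} if $e$ is a link of $P$ of size at most $\rho$, $j<N'$ is an index of $Q$, and $p_i-q_j$ is $(\rho,\mu)$-critical for some $i\in e$. By~\eqref{eq:project} and Lemma~\ref{lem:rectangles}, every crossing not yet counted gives a bad pair in which $j$ is a $\rho$-cut. Each pair arises at most twice. Being bad does not depend on $\xi$, and $j$ is a $\rho$-cut with probability $\mu/\rho$. It thus suffices to show that the number of bad pairs is $O(T_\rho+\lambda n\sum_h(h/\mu)M_{\rho,h})$.

Let $e'$ be the link that contains the step $[j,j+1]$. There are $O(T_\rho)$ bad pairs in which $e$ and $e'$ are both bent. In any other bad pair, the larger of the two links is straight, if we break ties in favour of a straight link. Let $h\le\rho$ be the largest scale that does not exceed its size. The smaller link then has size less than $2h$. Fix $h$, and fix the smaller link, for which there are $O(n)$ choices. By Observation~\ref{obs:cover}, the relevant sample of the larger link lies in one of $O(M_{\rho,h})$ cubes of side $h$. Each cube meets $O(\lambda)$ straight links of size at least $h$.
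\begin{itemize}
\item If the larger link is $e$, there are $O(\lambda M_{\rho,h})$ choices for it, and $O(h/\mu)$ choices for $j$ in the fixed link $e'$.
\item If the larger link is $e'$, each cube contains $O(h/\mu)$ samples of each such link. This leaves $O(\lambda M_{\rho,h}h/\mu)$ choices for $j$.
\end{itemize}
In both cases we obtain the required bound.
\end{proof}

Up to logarithmic factors, the running time of the decider is $\lambda n$, plus the preprocessing time, plus the sum over all scales of $A_\rho$ and of the bounds in Lemmas~\ref{lem:straight} and~\ref{lem:expected}. We evaluate this sum for both kinds of norm.

\begin{theorem}\label{thm:ub2}
Let $d\ge2$ and $0<\eps\le1$, and let $P,Q\subset\bR^d$ be $\lambda$-low-density curves with at most $n$ vertices each. A $(1+\eps)$-approximation of their Euclidean Fréchet distance can be computed in expected time
\[
 \Ot\left(\frac{\lambda^{2/d}n^{2-2/d}+\lambda n\,\eps^{2-d}}{\sqrt\eps}\right).
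\]
This is $\Ot(\lambda^{2/d}n^{2-2/d}/\sqrt\eps)$ if $d=2$ or $\eps\ge(\lambda/n)^{1/d}$. For all parameters, it can also be computed deterministically in time $\Ot(\lambda^{2/d}n^{2-2/d}/\eps)$.
\end{theorem}

\begin{proof}
The recursion reaches only scales $\rho\ge\sqrt\mu$, so $A_\rho=O(L^2/\sqrt\mu)$. The preprocessing and the second term of Lemma~\ref{lem:straight} cost $\Ot(\lambda n\mu^{(1-d)/2})$, and $\mu^{(1-d)/2}\le\mu^{2-d}/\sqrt\mu$.

Case~3 occurs only at $\rho=\sqrt\mu$. The bent steps are exactly the bent $\mu$-bins, so Lemma~\ref{lem:pairs}(2) gives $T_\rho=O(L^2/\mu)$. Hence $(\mu/\rho)T_\rho=O(L^2/\sqrt\mu)$. Moreover, $(h/\rho)M_{\rho,h}=h^{2-d}/\sqrt\mu\le\mu^{2-d}/\sqrt\mu$. This proves the first bound. The second statement follows from $L^2=\lambda n\,(n/\lambda)^{(d-2)/d}$.

For the deterministic bound, take $\xi=0$ and skip the preprocessing. In Case~3, apply Theorem~\ref{thm:sep} to the whole rectangle. Each rectangle without a straight piece then costs $\Ot(\rho/\mu)$ at scale $\rho$, and there are $O(L^2/\rho)$ of them.
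\end{proof}

\begin{theorem}\label{thm:ubpoly}
Fix $d\ge2$ and a polyhedral norm on $\bR^d$. For $0<\eps\le1$, a $(1+\eps)$-approximation of the Fréchet distance between two $\lambda$-low-density curves with at most $n$ vertices each can be computed in expected time
\[
 \Ot\left(\min\left\{n^2,\ \frac{\lambda^{2/d}n^{2-2/d}}{\eps^{2-4/d}}\right\}\right).
\]
For $d=2$, this is $\lambda n\cdot\operatorname{polylog}(n/\eps)$.
\end{theorem}

\begin{proof}
We have $A_\rho=O(L^2/\mu^{2-4/d})$. By Lemma~\ref{lem:pairs}(1) and Observation~\ref{obs:cover},
\[
 \frac\mu\rho\,T_\rho=O\Bigl(\frac\mu\rho\,L^2(\rho\mu^{1-d})^{2/d}\Bigr)=O\bigl(L^2(\rho\mu)^{2/d-1}\bigr)=O\bigl(L^2/\mu^{2-4/d}\bigr).
\]
Both $M_{\rho,\rho}=\rho^{2-d}$ and $(h/\rho)M_{\rho,h}=h^{2-d}$ are at most $\mu^{2-d}$. So the decider takes expected time $\Ot(L^2/\eps^{2-4/d}+\lambda n\eps^{2-d})$. Finally, observe that
\[
 L^2/\eps^{2-4/d}=(\lambda n\eps^{2-d})^{2/d}\,(n^2)^{1-2/d}.
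\]
If $\lambda n\eps^{2-d}\le n^2$, this weighted geometric mean lies between $\lambda n\eps^{2-d}$ and $n^2$, and our decider meets the claimed bound. Otherwise it is at least $\min\{n^2,\lambda n\eps^{2-d}\}=n^2$, and we use the $O(n^2)$-time decider of Alt and Godau~\cite{AG}.
\end{proof}

\section{Conclusion}

Under OVH, the dependence on $n$, $\lambda$ and $\eps$ is now settled for all polyhedral norms in all dimensions $d\ge2$. For the Euclidean norm and $\eps\ge(\lambda/n)^{1/d}$, the optimal exponent of $1/\eps$ lies between $1/2-1/d$ and $1/2$. We have not determined it for fixed $d$, and we conjecture that the lower bound is the truth. For $d\ge3$, it also remains open whether time $\Ot(L^2/\sqrt\eps)$ is possible when $(\lambda/n)^{4/d}<\eps<(\lambda/n)^{1/d}$. For smaller $\eps$, the quadratic algorithm already achieves it.

\begin{thebibliography}{99}
\bibitem{AG} H.~Alt and M.~Godau. Computing the Fréchet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.} 5:75--91, 1995.
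\bibitem{BDHR} L.~Blank, A.~Driemel, S.~Har-Peled, and M.~Richter. The quick dog jumps the log. arXiv:2607.09917, 2026.
\bibitem{Bri} K.~Bringmann. Why walking the dog takes time: Fréchet distance has no strongly subquadratic algorithms unless SETH fails. In \emph{FOCS}, 2014.
\bibitem{BK} K.~Bringmann and M.~Künnemann. Improved approximation for Fréchet distance on $c$-packed curves matching conditional lower bounds. \emph{Int. J. Comput. Geom. Appl.} 27:85--120, 2017.
\bibitem{BOS} K.~Buchin, T.~Ophelders, and B.~Speckmann. SETH says: Weak Fréchet distance is faster, but only if it is continuous and in one dimension. In \emph{SODA}, 2019.
\bibitem{CHUR} J.~Conradi, I.~van der Hoog, F.~Uldahl, and E.~Rotenberg. Tight Fréchet bounds for $\lambda$-low-density curves. arXiv:2604.24135, 2026.
\bibitem{DHW} A.~Driemel, S.~Har-Peled, and C.~Wenk. Approximating the Fréchet distance for realistic curves in near linear time. \emph{Discrete Comput. Geom.} 48:94--127, 2012.
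\bibitem{Fal} K.~J. Falconer. On the Hausdorff dimensions of distance sets. \emph{Mathematika} 32:206--212, 1985.
\bibitem{HKOS} T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann. The geodesic Fréchet distance between two curves bounding a simple polygon. arXiv:2501.03834. Theorem numbering as cited in~\cite{CHUR}.
\bibitem{HO} T.~van der Horst and T.~Ophelders. A strongly-subquadratic $(3+\eps)$-approximation for the Fréchet distance for paths in metric spaces. arXiv:2607.08893, 2026.
\bibitem{HWZ} H.~Huang, Z.~Wang, and S.~Zhang. Constant approximation of Fréchet distance in near-linear time. arXiv:2611.00240, 2026.
\bibitem{Lit} W.~Littman. $L^p$--$L^q$-estimates for singular integral operators arising from hyperbolic equations. \emph{Proc. Sympos. Pure Math.} 23:479--481, 1973.
\bibitem{Str} R.~S. Strichartz. Convolutions with kernels having singularities on a sphere. \emph{Trans. Amer. Math. Soc.} 148:461--471, 1970.
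\bibitem{Wil} R.~Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. \emph{Theoret. Comput. Sci.} 348:357--365, 2005.
\end{thebibliography}
\end{document}
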